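\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\title{A short proof of Cioab\u{a}'s bound on the spectral radius of irregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cioab\u{a} proved that the spectral radius $\lambda_1$ of a connected
irregular graph of order $n$, maximum degree $\Delta$ and diameter
$D$ satisfies
\begin{equation*}
\Delta-\lambda_1>\frac{1}{nD}.
\end{equation*}
We give a short proof which has no case analysis and uses only sums
of eigenvalue equations. The same argument yields a sharper bound.
\end{abstract}

\section{Preliminaries}

Unless stated otherwise, graphs are finite and simple. We write $d_i$
for the degree of a vertex $i$, and $i\sim j$ when $i$ and $j$ are
adjacent. The spectral radius $\lambda_1=\lambda_1(G)$ is the largest
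eigenvalue of the adjacency matrix of $G$. By the Perron--Frobenius
theorem, it has a positive eigenvector when $G$ is connected. Our
proofs rely on no other result.

Suppose that $G$ is connected and irregular, with $n$ vertices, $m$
edges, maximum degree $\Delta$ and diameter $D$. Improving a bound of
Nikiforov \cite{Nik}, Cioab\u{a}, Gregory and Nikiforov \cite{CGN}
obtained
\begin{equation}\label{cgn}
\Delta-\lambda_1>\frac{1}{n\left(D+\frac{1}{n\Delta-2m}\right)}
\geq\frac{1}{n(D+1)}
\end{equation}
and conjectured that
\begin{equation}\label{main}
\Delta-\lambda_1>\frac{1}{nD}.
\end{equation}
Cioab\u{a} \cite{C} proved the conjecture, and Zhu \cite{Zhu}
recently showed that the constant $1$ in \eqref{main} is best
possible. A bound of Shi \cite{Shi} is stronger than \eqref{main} for
some graphs, and further refinements are due to Zhang \cite{Z} and to
Feng and Zhang \cite{FZ}. For these last three papers we rely on the
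account of Liu \cite{Liu}; we have not examined their proofs.

The arguments in \cite{C,CGN,Nik} apply the Cauchy--Schwarz
inequality along shortest paths to the quadratic form
$\sum_{ij\in E(G)}(x_i-x_j)^2$, where $x$ is a positive eigenvector.
This gives \eqref{cgn} quickly, and the difficulty lies in passing
from $D+1$ to $D$. In \cite{C}, graphs with at least two vertices of
degree less than $\Delta$ are handled by an optimization along two
merging paths. Graphs with one such vertex require estimates for the
ratio of the extreme entries of $x$ and, when $D=2$, two more cases
involving the square of the adjacency matrix.

In this note, we replace the quadratic form by a linear estimate.
When the vertices are listed by decreasing entry and the largest
entry is $1$, the eigenvector drops by at most $k(\Delta-\lambda_1)$
along any edge leaving the $k$-th vertex. Adding these drops along
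one path proves \eqref{main}.

The ingredients are familiar. Following a shortest path from a
largest entry is the method of \cite{C,CGN,Nik}, used earlier by Alon
and Sudakov \cite{AS}. Studying the level sets of an eigenvector, and
summing its equations over one side of a cut, go back at least to
Fiedler \cite{F}. Our edge estimate is an analogue of the fact that
no wire in an electrical network carries more than the total current
(see \cite{LP}). The two extreme cases $k=1$ and $k=n$ of identity
\eqref{cut} below already occur in \cite{C}. The simplification comes
from using it for every $k$.

\section{The spectral radius and the maximum degree}

We begin with the proof of \eqref{main}.

\begin{theorem}[Cioab\u{a} \cite{C}]\label{nD}
Every connected irregular graph $G$ of order $n$, maximum degree
$\Delta$ and diameter $D$ satisfies
\begin{equation*}
\Delta-\lambda_1(G)>\frac{1}{nD}.
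\end{equation*}
\end{theorem}

\begin{proof}
Put $\varepsilon=\Delta-\lambda_1$. Take a positive eigenvector $x$
for $\lambda_1$, scale it and label the vertices $1,\dots,n$ so that
$1=x_1\geq x_2\geq\dots\geq x_n>0$. The equation
$\lambda_1x_i=\sum_{j\sim i}x_j$ can be written as
\begin{equation*}
\varepsilon x_i=(\Delta-d_i)x_i+\sum_{j\sim i}(x_i-x_j).
\end{equation*}
Add these equations for $i=1,\dots,k$. The two contributions of each
edge inside $\{1,\dots,k\}$ cancel, leaving
\begin{equation}\label{cut}
\varepsilon(x_1+\dots+x_k)=\sum_{i\leq k}(\Delta-d_i)x_i
+\sum_{\substack{i\leq k<j\\ i\sim j}}(x_i-x_j),
\end{equation}
where every term on the right is nonnegative.

Since $G$ is irregular, some degree is less than $\Delta$ and $x$ is
not constant. Hence \eqref{cut} with $k=n$ shows that
$\varepsilon>0$ and
\begin{equation}\label{last}
x_n\leq\varepsilon(x_1+\dots+x_n)<n\varepsilon.
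\end{equation}
For every $k$, the left side of \eqref{cut} is at most
$k\varepsilon$. Therefore
\begin{equation}\label{edge}
x_k-x_j\leq k\varepsilon\qquad\text{whenever } j\sim k,
\end{equation}
because $x_k-x_j$ is a term on the right of \eqref{cut} if $j>k$, and
is at most $0$ if $j<k$.

Let $1=i_0,i_1,\dots,i_r=n$ be a shortest path from vertex $1$ to
vertex $n$. By \eqref{last} and \eqref{edge},
\begin{equation}\label{path}
1=\sum_{t=0}^{r-1}(x_{i_t}-x_{i_{t+1}})+x_n
<(i_0+i_1+\dots+i_r)\,\varepsilon.
\end{equation}
The path has at most $D-1$ inner vertices, each with label at most
$n-1$. Also $D\geq2$, since $G$ is not complete. Thus
\begin{equation*}
i_0+i_1+\dots+i_r\leq 1+(D-1)(n-1)+n=nD-(D-2)\leq nD,
\end{equation*}
and so $1<nD\varepsilon$.
\end{proof}

Counting a little more carefully sharpens both \eqref{cgn} and
\eqref{main}.

\begin{corollary}\label{sharper}
If the graph $G$ in Theorem \ref{nD} has $m$ edges, then
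\begin{equation*}
\Delta-\lambda_1(G)>
\frac{1}{n\left(D-1+\frac{1}{n\Delta-2m}\right)-\binom{D}{2}+1}.
\end{equation*}
\end{corollary}

\begin{proof}
Keep the notation of the previous proof. As
$\sum_{i=1}^{n}(\Delta-d_i)=n\Delta-2m$, identity \eqref{cut} with
$k=n$ gives $(n\Delta-2m)x_n<n\varepsilon$. The inner vertices of the
path have distinct labels less than $n$, so
\begin{equation*}
i_1+\dots+i_{r-1}\leq\sum_{t=1}^{D-1}(n-t)=n(D-1)-\binom{D}{2}.
\end{equation*}
Using these two estimates and \eqref{edge} in the equality in
\eqref{path}, we get
\begin{equation*}
1<\left(1+n(D-1)-\binom{D}{2}+\frac{n}{n\Delta-2m}\right)\varepsilon.
\qedhere
\end{equation*}
\end{proof}

Since $\binom{D}{2}\geq1$, it follows that \eqref{cgn} remains true
with $D-1$ in place of $D$ throughout. For example, if $G$ is
connected and arises from a $\Delta$-regular graph by deleting one
edge, then $n\Delta-2m=2$ and
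\begin{equation*}
\Delta-\lambda_1(G)>\frac{1}{n\left(D-\frac12\right)}.
\end{equation*}

\section{Final Remarks}

Shi's bound \cite{Shi}, as quoted in \cite{Liu}, is
\begin{equation*}
\Delta-\lambda_1>
\frac{1}{(n-\delta)D+\frac{n}{n\Delta-2m}-\binom{D}{2}},
\end{equation*}
where $\delta$ is the minimum degree. Corollary \ref{sharper} is
stronger precisely when $\delta D<n-1$.

The extension to multigraphs is mentioned in \cite{C}. In our two
proofs, the absence of multiple edges serves only to ensure that
$D\geq2$. With edges counted according to multiplicity, Corollary
\ref{sharper} therefore holds for every connected irregular loopless
multigraph, and Theorem \ref{nD} holds for those with $D\geq2$. This
condition cannot be dropped. A triangle with one edge doubled has
$n=3$, $D=1$, $\Delta=3$ and $\lambda_1=1+\sqrt3$, so
$\Delta-\lambda_1=2-\sqrt3<\frac13$.

\end{document}
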